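# A Power Law for Tempering in the 3D Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study simulated tempering with single-spin heat-bath updates for the Ising model on a periodic lattice of side $L$ in dimension $d\ge3$. We prove that at every $T<T_c$ it equilibrates from every initial state in a time polynomial in $L$, provided a scaffold containing an arbitrarily small fixed fraction of the bonds is cooled first. All the other bonds cross $T_c$ together. Without a scaffold we prove, in $d=3$, the bound $\exp\{CL^{6/5}(\log L)^{2/5}\}$, against $\exp\{cL^2\}$ for the heat bath alone. Neither result uses any assumption on the critical behavior.

# 1 Introduction

Simulated tempering [1, 2] lets a Monte Carlo run move along a ladder of temperatures, so that it can leave a free energy minimum by warming up. The ordered Ising model is the basic test case. There a local dynamics needs a time $\exp\{cL^{d-1}\}$ to pass from the plus to the minus phase. Fernández, Marinari and Ruiz-Lorenzo [3] argued that tempering across $T_c$ replaces this by a power of $L$. They supported the claim by a fit, $L^{1.76}$, to tunneling times measured in $d=3$ for $L\le24$ at one temperature close to $T_c$.

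Rigorous results on tempering are known for mean-field and approximately low-rank models [4, 5, 6]. The general criterion of [7] requires fast relaxation inside each phase at every level of the ladder. On the lattice this includes the critical point, and also cold configurations with flat interfaces, which in $d=3$ are expected to be very long-lived. Without tempering, fast convergence of the cold heat bath is known from a random ground state [8], and with plus boundary conditions in $d=2$ [9]. Polynomial algorithms acting on bond variables exist on every graph [10, 11, 12, 13]. We know of no earlier proof that tempering with spin updates beats the surface barrier in three dimensions.

Here we prove two such results, valid at every $T<T_c$.

* Suppose a sparse scaffold is cooled first and the rest of the lattice is then tempered uniformly. Then the relaxation time, the worst-case mixing time and the tunneling time are all bounded by a power of $L$. This is our main result (Theorem 2).
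* For the strictly uniform ladder considered in [3], extended to a fixed temperature above $T_c$, these times are at most $\exp\{L^{6/5+o(1)}\}$ in $d=3$ (Theorem 1). We do not obtain a power law for this ladder.

Both follow from one inequality, which says that a state in which the heat bath is trapped cannot have a lower energy than equilibrium. Such a state does not lose weight on heating, so tempering can carry it to the hot end of the ladder. We never need the traps to decay at fixed temperature.

Several ingredients are borrowed. Tempering of spatially selected couplings is used in [14]. Growing a system one site at a time, and passing through a chain of warm starts, appears in [15, 9]. Lemma 1 is the argument of [10, 11, 12], included to cover unequal couplings. Lemma 2 adapts the cut-width bound of [16] to random clusters. The comparison in Section 4 is in the spirit of Holley [17], and the coarse graining in Section 6 follows Pisztora [18].

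Section 2 gives the definitions and Section 3 two preliminary estimates. In Section 4 we prove the energy inequality and turn it into a bound on the relaxation time. Section 5 treats the uniform ladder. Section 6 describes the clusters in the presence of a scaffold, and Section 7 proves the power law. Section 8 says what remains open.

# 2 Some Definitions

Fix $d\ge3$ and $0<\beta_0<\beta_c<\beta$. The lattice is the torus with coordinates in $(-L/2,L/2]$, and $L$ is large. We put
$$n=L^d,\qquad \gamma=\frac{d-1}{d}.$$
Positive constants $c,C$ may change from line to line. They depend only on $d,\beta,\beta_0$ and, from Section 6 on, the scaffold spacing $D$.

For a bond $e=\{x,y\}$ write $\sigma_e=\sigma_x\sigma_y$. Given couplings $J_e\ge0$, let
$$\mu(\sigma)\propto\exp\Big\{\sum_eJ_e\sigma_e+h\sum_x\sigma_x\Big\},\qquad 
\mathcal D(f)=\sum_v\mu\big[(f(\sigma^v)-f(\sigma))^2\big],$$
where a superscript lists the flipped spins. The field $h\in[0,\beta]$ is only a device for one proof. The theorems concern $h=0$.

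**Tempering.** A *ladder* is a sequence of couplings $J^0\le J^1\le\dots\le J^K\equiv\beta$, with measures $\mu_k$ and forms $\mathcal D_k$. The state of the chain is a pair $(\sigma,k)$. Each spin is refreshed at rate one by the heat bath for $\mu_k$. The level jumps to $k\pm1$ at rate $\min\{1,\mu_{k\pm1}(\sigma)/\mu_k(\sigma)\}$. Time is thus measured in sweeps, counted at all levels.

The chain is reversible for $\pi(\sigma,k)=\mu_k(\sigma)/(K+1)$. As usual the levels are given equal weights. Errors by a bounded factor in the weights only change the constants. The smallest mean acceptance is
$$a=\min_k\sum_\sigma\min\{\mu_k(\sigma),\mu_{k+1}(\sigma)\}.$$
With $f_k=f(\cdot,k)$, the Dirichlet form satisfies, up to constant factors,
$$\mathcal E(f)\asymp\frac1K\Big(\sum_{k\le K}\mathcal D_k(f_k)+\sum_{k<K}X_k\Big),\qquad X_k=\sum_\sigma\min\{\mu_k,\mu_{k+1}\}\,(f_k-f_{k+1})^2. \tag{1}$$
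The *relaxation time* is $\tau=\sup_f\mathrm{Var}_\pi(f)/\mathcal E(f)$. It bounds the exponential and integrated correlation times of every observable. The transition probabilities obey $|p_t(\xi,\xi')/\pi(\xi')-1|\le e^{-t/\tau}/\min\pi$. Hence, for all states $\xi,\xi'$,
$$p_t(\xi,\xi')\ge\tfrac34\pi(\xi')\qquad\text{when }t\ge C\tau\,(n+\log K). \tag{2}$$

**Clusters.** Let $G$ be the graph of bonds with nonzero coupling. If $h>0$, add a ghost site with spin $+1$, joined to every site by a bond of coupling $h$. Then $G$ has at most $m=(d+1)n$ bonds. Put
$$\vartheta_e=e^{2J_e}-1,\qquad t_e=\tanh J_e=\frac{\vartheta_e}{\vartheta_e+2}.$$
The Edwards–Sokal measure on spins $\sigma$ and sets $\omega$ of open bonds is
$$\mathbf P(\sigma,\omega)\propto\prod_{e\in\omega}\vartheta_e\mathbf 1\{\sigma_e=1\}.$$
Its marginals are $\mu$ and the Fortuin–Kasteleyn (FK) measure $\phi(\omega)\propto2^{\#\text{clusters}}\prod_{e\in\omega}\vartheta_e$. We write $\phi^\lambda$ for the FK measure with weights $\lambda\vartheta_e$.

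We use the following standard facts [19]. Given all other bonds, $e$ is open with probability $q_e^\circ=\vartheta_e/(\vartheta_e+1)$ if they connect its ends, and $q^\circ_e=t_e$ otherwise. Given the bonds outside a set, the law inside satisfies the FKG inequality and dominates the free FK measure with equal or smaller couplings.

Given an integer $s\in[1,n]$, a cluster is *small* if it has at most $s$ sites and does not contain the ghost. Otherwise it is *large*. Let $\mathcal T$ be the event that there are two distinct large clusters. Finally, $\nabla_eF(\omega)=F(\omega\cup e)-F(\omega\setminus e)$.

# 3 Updating Bonds and Flipping Small Clusters

The bond variables always relax quickly, and the heat bath can reverse a small cluster at a cost exponential in $s^\gamma$. In this section we prove these two facts.

**Lemma 1.** *The dynamics that refreshes each bond at rate one, opening it with probability $q_e^\circ$, has relaxation time at most $Cn^3$, uniformly in the couplings.*

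*Proof.* Its Dirichlet form is at least $\mathcal Q=\sum_et_e\,\phi[\mathbf 1\{e\notin\omega\}(\nabla_eF)^2]$.

For a set of bonds $\eta$, let $\partial\eta$ be its set of odd-degree sites and let $t^\eta=\prod_{e\in\eta}t_e$. Put $Z=\sum_{\partial\eta=\emptyset}t^\eta$. Let $\nu_\eta$ be the law obtained from $\eta$ by adding each other bond independently with probability $t_e$. For every set of sites $S$,
$$\sum_{\partial\eta=S}t^\eta\nu_\eta(\omega)=\#\{\eta\subset\omega:\partial\eta=S\}\prod_{e\in\omega}t_e\prod_{e\notin\omega}(1-t_e)\le Z\phi(\omega), \tag{3}$$
with equality for $S=\emptyset$ [20]. Indeed, the count is either zero or $2^{|\omega|-\#\text{sites}+\#\text{clusters}}$, and $2t_e/(1-t_e)=\vartheta_e$.

With $g(\eta)=\nu_\eta(F)$, and sums running over even subgraphs,
$$\mathrm{Var}_\phi F=\frac1Z\sum_\eta t^\eta\,\mathrm{Var}_{\nu_\eta}F+\frac1{2Z^2}\sum_{\eta,\eta'}t^\eta t^{\eta'}(g(\eta)-g(\eta'))^2 .$$
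The first term is at most $\mathcal Q$ by the Efron–Stein inequality.

For the second, order the bonds of each even subgraph by going around its cycles one after another. Pass from $\eta$ to $\eta'$ by switching the bonds of $\eta\triangle\eta'$ in this order. Every intermediate set has at most two odd sites.

Fix a step between $\zeta$ and $\zeta\cup e$, with $e\notin\zeta$, and fix its direction. A pair using this step is determined by $\xi=\eta\triangle\eta'\triangle(\zeta\cup e)$. Moreover $t^\eta t^{\eta'}=t_et^\zeta t^\xi$ and $\partial\xi=\partial(\zeta\cup e)$. By (3), summed over $\omega$, these pairs have total weight at most $t_et^\zeta Z$. Also
$$(g(\zeta\cup e)-g(\zeta))^2\le\nu_\zeta\big[\mathbf 1\{e\notin\omega\}(\nabla_eF)^2\big].$$
Apply Cauchy–Schwarz along the paths, which have length at most $m$. Then use (3) for each of the $O(n^2)$ values of $\partial\zeta$. This bounds the second term by $Cmn^2\mathcal Q$. ∎

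**Lemma 2.** *Suppose $J_e\le\beta$ for all $e$, and let $C_x$ be the cluster of a site $x$. Then*
$$\mathbf E\big[\mathbf 1\{C_x\text{ small}\}\,(f(\sigma)-f(\sigma^{C_x}))^2\big]\le e^{Cs^\gamma}\mathcal D(f). \tag{4}$$

*Proof.* Let $b=\lceil s^{1/d}\rceil\le L$. For $0\le j<b$, call the lattice bond from $y$ in the positive $i$-th direction a *$j$-wall* if $y_i\equiv j \pmod b$. Removing the $j$-walls cuts the torus into boxes with sides less than $2b$. Order the sites box by box, and lexicographically within each box. Let $U_{j,v}$ be the set of sites preceding $v$. A bond leaving $U_{j,v}$ is either a $j$-wall or one of at most $d(2b)^{d-1}$ bonds in the box of $v$.

Each bond is a $j$-wall for exactly one $j$. So for a small $C_x$ we can choose $j=j(C_x)$ such that at most $2ds/b$ of the $j$-walls touch $C_x$. For every $v$, the number of lattice bonds that leave $U_{j,v}$ and touch $C_x$ is then at most
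$$\kappa=2ds/b+d(2b)^{d-1}\le Cs^\gamma .$$

Flip the sites of $C_x$ in this order. Just before $v$ is flipped, the configuration is $\sigma'=\sigma^{C_x\cap U_{j,v}}$. Obtain $\omega'$ from $\omega$ by closing the bonds of $C_x$ that leave $U_{j,v}$. Then $\sigma'$ is constant on the clusters of $\omega'$, and $\mathbf P(\sigma,\omega)\le e^{2\beta\kappa}\mathbf P(\sigma',\omega')$.

For fixed $j$ and $v$, the map $(\sigma,\omega)\mapsto(\sigma',\omega')$ is at most $2^\kappa$-to-one. To invert it, explore the $\omega$-cluster of $x$. The state of a bond can be read from $\omega'$ unless the bond leaves $U_{j,v}$, and the exploration meets at most $\kappa$ such bonds.

Cauchy–Schwarz along the flips now bounds the left side of (4) by $sb\,(2e^{2\beta})^\kappa\mathcal D(f)$. ∎

# 4 The Energy of a Trapped State

Think of $f^2\mu$ as a distribution of spins, which is trapped if $\mathcal D(f)$ is very small. By Lemma 2 its small clusters have fair signs. Its large clusters may have any signs, but giving them all the same sign can only favor open bonds. If equilibrium has a single large cluster, this most favorable choice reproduces equilibrium. The following proposition makes the argument precise.

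**Proposition 3.** *Let all nonzero couplings, including $h$, lie in $[1/n,\beta]$. Suppose that*
$$\phi^\lambda(\mathcal T)\le n^{-9}\qquad\text{for all }\lambda\ge1. \tag{5}$$
*Then for every $f$ and all neighboring sites $x,y$ of the torus,*
$$\mathrm{Cov}_\mu(f^2,\sigma_x\sigma_y)\le\frac1n\,\mu(f^2)+A\,\mathcal D(f),\qquad A=n^{16}e^{Cs^\gamma}. \tag{6}$$

*Proof.* Call two sites *linked* if they are in the same cluster or are both in large clusters. This is an increasing property of $\omega$. Let $\psi(\omega)$ be the indicator that $x$ and $y$ are linked.

Put $q_e=\vartheta_e/(\vartheta_e+1)$ if the ends of $e$ are linked in $\omega\setminus e$, and $q_e=t_e$ otherwise. The *modified dynamics* refreshes each bond at rate one, opening it with probability $q_e$. Its semigroup $P_t$ preserves increasing functions. With $\omega_e=\mathbf 1\{e\in\omega\}$, its generator is
$$\mathcal Lu=\sum_e(q_e-\omega_e)\nabla_eu .$$

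*Step 1. For $t_*=n^6$ and every $\omega$,*
$$P_{t_*}\psi(\omega)\le\mu(\sigma_x\sigma_y)+\frac1{2n}. \tag{7}$$

Let $\lambda_j=\exp\{(n^2-j)/m\}$ and $\phi_j=\phi^{\lambda_j}$, for $0\le j\le n^2$. Then $\phi_{j-1}\le3\phi_j$ and $\phi_{n^2}=\phi$. Under $\phi_0$ all bonds are open, except with probability $e^{-cn}$.

Start with all bonds open. For $j=1,\dots,n^2$, run the modified dynamics with weights $\lambda_j\vartheta_e$ for a time $n^4$. Since $q_e$ increases with $\omega$ and with the weights, this process dominates the one in (7).

Consider stage $j$, started from $\phi_{j-1}$, and couple it to the dynamics of Lemma 1 for $\phi_j$. The law of the latter is at most $3\phi_j$ at all times, and it ends within $e^{-cn}$ of $\phi_j$ in total variation. The two processes separate at rate $\sum_e(q_e-q_e^\circ)$.

The difference $q_e-q_e^\circ$ vanishes unless $\omega\setminus e\in\mathcal T$. It is also at most $1-q_e^\circ$, the conditional probability that $e$ is closed. Hence $\phi_j(q_e-q^\circ_e)\le\phi_j(\mathcal T)$, and the probability of separation is at most $3mn^4n^{-9}$.

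The errors of the $n^2$ stages add up, so the final law is within $Cn^{-2}$ of $\phi$. Finally $\phi(\psi)\le\phi(x\leftrightarrow y)+\phi(\mathcal T)$, and $\phi(x\leftrightarrow y)=\mu(\sigma_x\sigma_y)$. This proves (7).

*Step 2. Reduction to the generator.* Let $u=\int_0^{t_*}P_t\psi\,dt$. Then $0\le\nabla_eu\le t_*$ and $\psi=P_{t_*}\psi-\mathcal Lu$. Define
$$Y=\max_v\mathbf E\big[\mathbf 1\{C_v\text{ small}\}\,|f(\sigma)^2-f(\sigma^{C_v})^2|\big].$$
If $\psi=0$, one of $x,y$ lies in a small cluster that misses the other. Flipping this cluster preserves $\mathbf P$ and reverses $\sigma_x\sigma_y$. Therefore $\mu(f^2\sigma_x\sigma_y)\le\mathbf E[f^2\psi]+Y$, and (7) gives
$$\mathrm{Cov}_\mu(f^2,\sigma_x\sigma_y)\le\frac{\mu(f^2)}{2n}+Y+\sum_e\mathbf E\big[f^2(\omega_e-q_e)\nabla_eu\big]. \tag{8}$$

*Step 3. The terms of the sum.* Fix $e$ and $\omega\setminus e$. These determine $q_e$ and $\nabla_eu$.

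Suppose the ends of $e$ are linked in $\omega\setminus e$. Given also $\sigma$, the bond is open with probability $q_e\mathbf 1\{\sigma_e=1\}\le q_e$. The contribution to (8) is then nonpositive.

Otherwise one end lies in a small cluster of $\omega\setminus e$ that misses the other end. Pair the spin configurations $\sigma^+,\sigma^-$ that differ by flipping this cluster, with $\sigma^\pm_e=\pm1$. With $e$ closed, both have the same probability $p$. With $e$ open, only $\sigma^+$ occurs, with probability $\vartheta_ep$. Since $\vartheta_e(1-t_e)=2t_e$, the pair contributes
$$p\,t_e\,\big(f(\sigma^+)^2-f(\sigma^-)^2\big)\nabla_eu .$$

Each term of the sum is therefore at most $2t_*Y$. By Cauchy–Schwarz and Lemma 2, $Y^2\le4\mu(f^2)e^{Cs^\gamma}\mathcal D(f)$. Hence
$$(2mt_*+1)Y\le\frac{\mu(f^2)}{2n}+2n(2mt_*+1)^2e^{Cs^\gamma}\mathcal D(f).$$
Inserting this in (8) proves (6). ∎

Only an upper bound on the covariance has been proved. It suffices because the couplings increase along the ladder.

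**Lemma 4.** *Suppose that on each segment $[J^k,J^{k+1}]$ inequality (6) holds, with its right side multiplied by a constant, for the bonds whose coupling changes on that segment. Then*
$$\pi(f^2)\le C\mu_0(f_0^2)+\frac{Cn^2K^2A}{a}\,\mathcal E(f). \tag{9}$$

*Proof.* Fix $k$. The Ising measures on the segment are $\nu_t\propto\mu_k^{1-t}\mu_{k+1}^t$, for $0\le t\le1$. The normalizing sum is at least $a$, so $\nu_t\le\max\{\mu_k,\mu_{k+1}\}/a$.

Let $g=f_k$ where $\mu_k\ge\mu_{k+1}$, and $g=f_{k+1}$ elsewhere. Then
$$\mu_k[(g-f_k)^2]\le X_k,\qquad\mu_{k+1}[(g-f_{k+1})^2]\le X_k .$$

Put $E_k=\mathcal D_k(f_k)+\mathcal D_{k+1}(f_{k+1})+X_k$. We claim that the form $\mathcal D(g)$ under $\nu_t$ is at most $CnE_k/a$. If $\sigma$ and $\sigma^v$ fall in the same case of the definition of $g$, their term is at most $1/a$ times the corresponding term of $\mathcal D_k(f_k)$ or $\mathcal D_{k+1}(f_{k+1})$. If they do not, the four values of $\mu_k,\mu_{k+1}$ at $\sigma,\sigma^v$ are comparable, because one flip changes each measure by a bounded factor. We then bound the increment of $g$ by that of $f_k$ plus one value of $|f_k-f_{k+1}|$. Summing proves the claim.

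Let $\ell_k=\sum_e(J_e^{k+1}-J_e^k)$, so that $\sum_k\ell_k\le d\beta n$. By hypothesis,
$$\frac{d}{dt}\nu_t(g^2)=\sum_e(J^{k+1}_e-J^k_e)\,\mathrm{Cov}_{\nu_t}(g^2,\sigma_e)\le\frac{C\ell_k}n\nu_t(g^2)+\frac{Cn^2A}{a}E_k .$$
Integrating and using the triangle inequality,
$$\mu_{k+1}(f_{k+1}^2)^{1/2}\le e^{C\ell_k/n}\Big(\mu_k(f_k^2)^{1/2}+Cn\,(AE_k/a)^{1/2}\Big).$$
The product of all the exponential factors is bounded. By (1), $(\sum_kE_k^{1/2})^2\le CK^2\mathcal E(f)$. So every $\mu_k(f_k^2)$ is bounded by the right side of (9). ∎

# 5 Tempering Across $T_c$ at Uniform Temperature

A *uniform ladder* has $J^k\equiv\beta_k$, with $\beta_0<\beta_1<\dots<\beta_K=\beta$. Any spacing is allowed, including the constant-acceptance spacing of [3]. For example, steps of order $1/n$ give $K\le Cn$ and $a\ge c$.

**Theorem 1.** *For every uniform ladder,*
$$\tau\le\frac{K^2}{a}\exp\Big\{C\,(n\log n)^{\frac{d-1}{2d-1}}\Big\}. \tag{10}$$
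*In $d=3$ the argument of the exponential is $CL^{6/5}(\log L)^{2/5}$.*

*Proof.* Add at every level the field
$$h=n^{-1}(n\log n)^{(d-1)/(2d-1)},$$
and take $s=\lceil6h^{-1}\log n\rceil$. Then $s^\gamma\le Chn$.

Condition $\phi^\lambda$ on the lattice bonds. A lattice cluster of $j$ sites has no open ghost bond with probability
$$\frac{2}{1+\big(1+\lambda(e^{2h}-1)\big)^j}\le2e^{-2hj}.$$
Thus $\phi^\lambda(\mathcal T)\le2ne^{-2hs}\le n^{-9}$ at every temperature. Proposition 3 and Lemma 4 give (9) for the ladder with field, with $A\le e^{Chn}$.

Removing the field changes each $\mu_k(\sigma)$ by a factor between $e^{-2hn}$ and $e^{2hn}$. The same then holds for $\pi$, for $a$ and for the right side of (1). So at zero field
$$\pi(f^2)\le e^{Chn}\big(\mu_0(f_0^2)+K^2a^{-1}\mathcal E(f)\big).$$

Subtract a constant from $f$ so that $\mu_0(f_0)=0$. Since $\beta_0<\beta_c$, the susceptibility is bounded uniformly in $L$ (see [21]). For ferromagnets, bounded susceptibility implies a uniform log-Sobolev inequality [22], and hence $\mathrm{Var}_{\mu_0}(f_0)\le C\mathcal D_0(f_0)$. This is at most $CK\mathcal E(f)$, and (10) follows. ∎

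# 6 Below $T_c$: the Clusters Around a Scaffold

The field in Section 5 made the large cluster unique, but removing it was expensive. We now let a cold part of the lattice play the same role.

We use Bodineau's theorem that the slab threshold equals $\beta_c$ [23, 24], in the following form. For $d\ge3$ and $\beta>\beta_c$ there are an integer $w$ and $\alpha_0>0$ such that, for every $N$, any two sites of
$$\{1,\dots,N\}^2\times\{1,\dots,w\}^{d-2} \tag{11}$$
are connected with probability at least $\alpha_0$ under the free FK measure on this box with coupling $\beta$.

Fix an integer $D\ge w$. A site $x$ belongs to the *scaffold* if $|x_i|\bmod D\in\{0,\dots,w-1\}$ for some $i$. A bond belongs to it if both its ends do. The scaffold contains a fraction at most $dw/D+o(1)$ of the bonds.

Let $Q_r=\{-r,\dots,r\}^d$, with its bonds as a subgraph of $\mathbb Z^d$. We take $h=0$ and call $J$ *admissible with radius $r$*, where $2r+1\le L$, if:

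1. Every nonzero coupling is at least $\beta_0$.
2. All bonds of $Q_r$ have nonzero coupling, and its scaffold bonds have coupling at least $\beta$.
3. Every non-isolated site of $G$ is joined in $G$ to $Q_r$ by at most $d$ steps, each lowering some $|x_i|$ from $r+1$ to $r$.

Increasing the nonzero couplings preserves admissibility. Isolated sites of $G$ are ignored in this section.

**Lemma 5.** *Let $J$ be admissible and $R\ge4D$. Let $F\subset Q_r$ be a box with one side $4D$ and the other sides in $[R,4R]$. Given any state of the bonds outside $F$, any two sites of $F$ are connected inside $F$ with probability at least $c$, independently of $R$.*

*Proof.* The box contains a scaffold slab of thickness $w$ parallel to its long sides, and each of its sites is within $4D$ bonds of this slab. Two sites of the slab are joined by a chain of boundedly many overlapping copies of (11), with $N=R$, contained in the slab. Each single bond is open with probability at least $\tanh\beta_0$. The FKG inequality gives the claim. ∎

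**Proposition 6.** *There is $C_0$ such that, with $s=\lceil(C_0\log n)^{1/\gamma}\rceil$, every admissible $J$ satisfies $\phi(\mathcal T)\le n^{-9}$.*

*Proof.* *Step 1. Projection to a box.* Let $\bar x_i$ be the point of $[-r,r]$ nearest to $x_i$. We distinguish two cases.

* If $r\le L/4$, put $\Pi(x)=(\bar x_i)_i$ and $Q=Q_r$. There is one *sheet*, $Q_r$ itself.
* If $r>L/4$, put $\Pi(x)=(|\bar x_i|)_i$ and $Q=\{0,\dots,r\}^d$. The sheets are the $2^d$ closed orthants of $Q_r$. This folding takes care of the bonds that close the torus.

In both cases $\Pi$ maps each sheet isomorphically onto $Q$, and is at most $4^d$-to-one. It moves by at most one lattice step along a bond of $G$, and it is constant along the paths in condition 3.

Given $R\ge4D$, suppose the side of $Q$ is at least $2R$. Cut it into two or more intervals with lengths in $[R,2R]$. Their products are the *blocks*, and they form a coarse cube $\Gamma$.

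*Step 2. Good blocks.* For a block $B$, let $\rho(x)$ be the $\ell^\infty$ distance from $\Pi(x)$ to $B$. A site with $\rho=0$ *escapes* if an open path joins it to $\{\rho=R\}$. Call $B$ *good* if the following hold, using only bonds inside $\{\rho\le R\}$.

(i) Each escaping site is connected to $\Pi^{-1}(B')$ for every neighboring block $B'$.

(ii) If $r\le L/4$ or $0\in B$, all escaping sites are connected to each other.

We claim that, given any state of the remaining bonds,
$$\phi(B\text{ is bad}\mid\cdot\,)\le CR^{2d}e^{-cR}. \tag{12}$$

For $0\le j<\lfloor R/4D\rfloor$, let $S_j$ be the shell of points of $Q$ whose distance from $B$ lies in $(4Dj,4D(j+1)]$. It meets every neighboring block. It is a union of at most $2d$ boxes as in Lemma 5. There is at least one normal to each axis, and those normal to different axes intersect. So in the copy of $S_j$ in any sheet, any two sites are connected with conditional probability at least $c$.

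Fix $x$ with $\rho(x)=0$, and a neighboring block $B'$. Reveal the bonds inside $\{\rho\le4Dj\}$ for $j=0,1,\dots$ in turn. If at stage $j$ no bond of $G$ leads from the revealed cluster of $x$ to $\{\rho=4Dj+1\}$, then $x$ does not escape.

Otherwise choose such a bond, and follow it by the path of condition 3. This reaches the copy of $S_j$ in some sheet. The chosen bond, the path and this copy are all unrevealed, and all are revealed at the next stage. By FKG, they connect $x$ to $\Pi^{-1}(B')$ with conditional probability at least $c$. Hence $x$ escapes and violates (i) for $B'$ with probability at most $(1-c)^{\lfloor R/4D\rfloor}$.

For (ii), do the same with two sites at once. In the first case there is only one copy of $S_j$. In the folded case with $0\in B$, the copies in adjacent orthants intersect on the coordinate planes, so FKG joins them. A union bound over sites and pairs of sites gives (12).

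*Step 3. Large clusters leave only small holes.* Goodness of a block depends only on bonds over that block and the blocks touching it. By (12) and [25], for a large constant $R$ the good blocks dominate independent site percolation with density as close to one as we wish. Fix such an $R$, and put $s'=s/(8R)^d$.

If the side of $Q$ is less than $2R$, or if $|\Gamma|\le s'$, there is no large cluster. Assume neither holds. We use two known facts about the cube $\Gamma$.

(a) If $H$ and $\Gamma\setminus H$ are both connected, the sites of $\Gamma\setminus H$ adjacent to $H$ form a $*$-connected set, that is, one connected by steps of $\ell^\infty$ length one [26, 27]. By the isoperimetric inequality, it has at least $c\min\{|H|,|\Gamma\setminus H|\}^\gamma$ elements.

(b) Site percolation with density close to one has a cluster containing more than half of $\Gamma$, except with probability $Ce^{-c|\Gamma|^\gamma}$ [26].

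Take a large cluster, and let $V$ be the set of blocks met by its projection. Then $V$ is connected and $|V|>s'$. Since $s>(16R)^d$, the cluster has an escaping site over each block of $V$. By (i), every block of $V$ with a neighbor outside $V$ is bad.

A *hole* is a component $H$ of $\Gamma\setminus V$. Its complement is connected and contains $V$. By (a), a hole with $|H|\ge s'/2$ produces a $*$-connected set of at least $cs^\gamma$ bad blocks. There are at most $nC^j$ $*$-connected sets of size $j$, with $C$ depending only on $d$. So, outside an event of probability $Cne^{-cs^\gamma}$, all holes of all large clusters have fewer than $s'/2$ blocks. Assume this from now on.

*Step 4. Uniqueness.* Suppose first that $r\le L/4$. By (b), except with probability $Ce^{-cs^\gamma}$, there is a connected set of more than $|\Gamma|/2$ good blocks. It is too big to lie in a hole, so it meets $V$. By (i) it is then contained in $V$. This holds for every large cluster, so by (ii) all large clusters coincide.

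Suppose now that $r>L/4$. Apply Step 2 again at the scale $R'=\lfloor r/10\rfloor$, to the block $B_0$ containing the origin. Each of $B_0$ and $[r/2,r]^d$ contains a connected set of more than $s'$ blocks of scale $R$. The projection of every large cluster therefore meets both regions, and the cluster has a site escaping from $B_0$. By (ii) and (12), all large clusters coincide except with probability $Cn^2e^{-cL}$.

Altogether $\phi(\mathcal T)\le Cne^{-cs^\gamma}+Cn^2e^{-cL}$. For $C_0$ large, this is at most $n^{-9}$. ∎

# 7 Tempering with a Scaffold: the Power Law

A *scaffold ladder* starts at $J^0\equiv0$ and has two stages.

1. Order the sites by $\|x\|_\infty$, breaking ties by $\|x\|_1$ and then arbitrarily. For each $x\ne0$ in turn, switch on the bonds from $x$ to earlier sites, one per level. Begin with a bond that lowers a coordinate of largest absolute value. Scaffold bonds receive coupling $\beta$. All other bonds receive the hot coupling $\beta_0$.
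2. Raise the common coupling of all non-scaffold bonds from $\beta_0$ to $\beta$, with any spacing.

The first stage has $dn$ steps, each with acceptance at least $e^{-2\beta}$. Steps of order $1/n$ in the second stage give $K\le Cn$ and $a\ge c$.

For large $D$, all but an arbitrarily small fraction of the bonds cross $\beta_c$ together. At the other extreme, $D=w$, the scaffold is the whole lattice and the second stage is absent. That ladder simply cools one bond at a time, and can be written down without knowing $w$ or $\beta_c$.

**Theorem 2.** *Let $d\ge3$, $0<\beta_0<\beta_c<\beta$ and $D\ge w$. There is a finite $z=z(d,\beta,\beta_0,D)$ such that, for large $L$, every scaffold ladder satisfies*
$$cL^d\le\tau\le\frac{K^2}{a}\,L^{z}. \tag{13}$$
*If $K$ and $1/a$ are polynomial in $L$, then so are the mixing time from the worst initial state and the mean time of a round trip between the plus and minus phases at inverse temperature $\beta$.*

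*Proof.* While a site $x$ is being added in the first stage, the couplings are admissible with $r=\|x\|_\infty-1$. Indeed, all bonds between earlier sites are present, and lowering the absolute value of a coordinate always leads to an earlier site. The choice of the first bond gives condition 3 for $x$ itself. Throughout the second stage, including between levels, the couplings are admissible with $r=\lfloor(L-1)/2\rfloor$.

Multiplying the weights by $\lambda\ge1$ preserves admissibility. Proposition 6 therefore gives (5) with $s^\gamma\le C\log n$. Proposition 3 then gives (6) with $A\le n^C$ for all these couplings.

It remains to check (6) inside a segment of the first stage. There a single coupling $J_e$ varies, so the measure changes by a bounded factor. In the identity
$$\mathrm{Cov}_\mu(f^2,\sigma_e)=2\mu(\sigma_e=1)\,\mu(\sigma_e=-1)\,\big(\mu(f^2\mid\sigma_e=1)-\mu(f^2\mid\sigma_e=-1)\big),$$
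the last factor does not depend on $J_e$. So (6) for the bond $e$ extends from the start of the segment to all of it, up to a constant.

Lemma 4 now applies. Subtract a constant so that $\mu_0(f_0)=0$. Since $\mu_0$ is a product measure, $\mu_0(f_0^2)\le\mathcal D_0(f_0)\le CK\mathcal E(f)$. Then (9) gives the upper bound in (13).

For the lower bound, take the magnetization $M=\sum_x\sigma_x$. It satisfies $\pi(M)=0$ and $\mathcal E(M)\le Cn$. At least half of the levels have $r\ge L/4$. At such a level, any two sites of $Q_r$ lie in two intersecting boxes as in Lemma 5, with $R=2r+1$. Hence
$$\mu_k(M^2)=\sum_{x,y}\phi(x\leftrightarrow y)\ge cn^2 ,$$
and $\tau\ge\pi(M^2)/\mathcal E(M)\ge cn$.

The bound on the mixing time follows from (2). Finally, $\mu_K(M^2)\ge cn^2$ and $|M|\le n$. So for some constant $m_0>0$, each of the two sets $\{k=K,\ \pm M\ge m_0n\}$ has $\pi$-probability at least $c/K$. By (2), each is reached from any state in a mean time at most $CK\tau(n+\log K)$. ∎

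The last paragraph of the proof applies to any ladder. In particular (10) also bounds the mixing and tunneling times of the uniform ladder, up to factors polynomial in $n$ and $K$.

# 8 Conclusions

Using only heat-bath updates and changes of temperature, tempering reduces the exponential slowing down of the three-dimensional Ising model to a power law. This holds at every $T<T_c$, for every observable and from every initial state, once an arbitrarily sparse scaffold is cooled first. Clusters enter the proof but not the algorithm.

Two questions are left open. For the strictly uniform ladder we have lowered the exponent of the barrier from $L^2$ to $L^{6/5+o(1)}$, which falls short of the power law proposed in [3]. Also, our exponent $z$ is not explicit, because it depends on the constants of the slab theorem. The lower bound $L^d$ in (13) counts sweeps at all levels, so it is not directly comparable with the value $1.76$ of [3], which counts only the time spent at one temperature.

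# References

[1] E. Marinari and G. Parisi, Europhys. Lett. 19 (1992) 451.

[2] A. P. Lyubartsev, A. A. Martsinovski, S. V. Shevkunov and P. N. Vorontsov-Velyaminov, J. Chem. Phys. 96 (1992) 1776.

[3] L. A. Fernández, E. Marinari and J. J. Ruiz-Lorenzo, *Tempering dynamics and relaxation times in the 3D Ising model*, arXiv preprint (December 1994).

[4] N. Madras and Z. Zheng, Random Structures Algorithms 22 (2003) 66.

[5] N. Bhatnagar and D. Randall, arXiv:1508.04521.

[6] F. Koehler, H. Lee and A. Risteski, arXiv:2202.08907.

[7] D. B. Woodard, S. C. Schmidler and M. Huber, arXiv:0906.2341.

[8] R. Gheissari and A. Sinclair, arXiv:2106.11296.

[9] S. Ganguly and R. Gheissari, arXiv:2611.31180.

[10] M. Jerrum and A. Sinclair, SIAM J. Comput. 22 (1993) 1087.

[11] H. Guo and M. Jerrum, Ann. Appl. Probab. 28 (2018) 1292.

[12] W. Feng, H. Guo and J. Wang, arXiv:2205.01985.

[13] W. Feng, H. Guo and Y. Zhang, arXiv:2609.26197.

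[14] M. Hasenbusch, Phys. Rev. D 96 (2017) 054504.

[15] A. El Alaoui, R. Eldan, R. Gheissari and A. Piana, *Fast relaxation of the random field Ising dynamics*, arXiv preprint (2023).

[16] N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Related Fields 131 (2005) 311.

[17] R. Holley, Comm. Math. Phys. 36 (1974) 227.

[18] A. Pisztora, Probab. Theory Related Fields 104 (1996) 427.

[19] G. Grimmett, *The Random-Cluster Model*, Springer (2006), Chapters 1–4.

[20] G. Grimmett and S. Janson, Electron. J. Combin. 16 (2009) R46.

[21] H. Duminil-Copin and V. Tassion, arXiv:1502.03050.

[22] R. Bauerschmidt and B. Dagallier, arXiv:2202.02301.

[23] T. Bodineau, arXiv:math/0309300.

[24] F. Severo, arXiv:2312.06831, Theorem 1.1.

[25] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. 25 (1997) 71.

[26] J.-D. Deuschel and A. Pisztora, Probab. Theory Related Fields 104 (1996) 467.

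[27] Á. Timár, Proc. Amer. Math. Soc. 141 (2013) 475.
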